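\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}

\begin{document}
\title{The Limit Equation Criterion for the Vacuum Einstein Constraint Equations by Integration by Parts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Dahl--Gicquaud--Humbert limit equation criterion, compactness of the solution set included, under the original hypotheses. Two integrations by parts yield an $L^2$ estimate which replaces the barrier analysis of blowing-up sequences. The fixed point argument inverts only linear operators, so no existence, uniqueness or continuity theorem for the Lichnerowicz equation is needed.
\end{abstract}

\tableofcontents

\section{Introduction}
Initial data for the vacuum Einstein equations consist of a Riemannian metric $\widetilde g$ and a symmetric $2$-tensor $\widetilde K$ on a manifold $M$ of dimension $n\geq3$, subject to the constraints
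$$R_{\widetilde g}-|\widetilde K|_{\widetilde g}^2+(\operatorname{tr}_{\widetilde g}\widetilde K)^2=0,\qquad
\operatorname{div}_{\widetilde g}\widetilde K-d\operatorname{tr}_{\widetilde g}\widetilde K=0.$$
The conformal method of Lichnerowicz, Choquet-Bruhat and York (see \cite{BI}) starts from a metric $g$, a function $\tau$ and a transverse-traceless tensor $\sigma$, and makes the ansatz
$$\widetilde g=\varphi^{N-2}g,\qquad \widetilde K=\frac{\tau}{n}\widetilde g+\varphi^{-2}(\sigma+LW),$$
where $N=\frac{2n}{n-2}$ and $LW_{ij}=\nabla_iW_j+\nabla_jW_i-\frac2n(\operatorname{div}W)g_{ij}$. The positive function $\varphi$ and the $1$-form $W$ must then solve the Lichnerowicz equation and the vector equation,
\begin{subequations}\label{CE}
\begin{align}
\frac{4(n-1)}{n-2}\Delta\varphi+R\varphi&=-\frac{n-1}{n}\tau^2\varphi^{N-1}+|\sigma+LW|^2\varphi^{-N-1},\label{Lich}\\
-\frac12L^*LW&=\frac{n-1}{n}\varphi^Nd\tau .
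\end{align}
\end{subequations}
Our sign convention is $\Delta=-\operatorname{div}\nabla$, and $R$ denotes the scalar curvature of $g$.

For mean curvatures $\tau$ far from constant on a closed manifold, the works closest to ours are the following.
\begin{itemize}
\item Holst--Nagy--Tsogtgerel \cite{HNT} and Maxwell \cite{Maxwell} solve \eqref{CE} when a global supersolution is available.
\item Dahl--Gicquaud--Humbert \cite{DGH} prove that, for $\tau>0$, the solution set of \eqref{CE} is nonempty and compact unless a certain \emph{limit equation} has a nonzero solution.
\item Nguyen \cite[Theorem 3.3]{Nguyen} shortens their proof by means of Schaefer's fixed point theorem. His proof is the simplest we know of, and its scheme is used again in \cite{GH,Nguyen2}.
\item Anderson \cite[Proposition 6.7, Corollary 6.8]{Anderson} derives the limit equation for more regular data and obtains an existence criterion in the positive Yamabe case.
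\end{itemize}

This paper gives a simpler proof of the theorem of \cite{DGH}, as stated in \cite[Theorem 3.3]{Nguyen}. The difficulty is to show that, for large solutions, $\varphi^N$ is close to
$$z=\sqrt{\frac{n}{n-1}}\,\frac{|\sigma+LW|}{\tau}.$$
In \cite{DGH,Nguyen} this is done in the uniform norm, with sub- and supersolutions. We observe that closeness in $L^2$ is enough, and that $z$ belongs to $W^{1,p}$ even though $z^{1/N}$ need not. One can therefore just multiply \eqref{Lich} by $z-\varphi^N$ and integrate. This also gives a rate of convergence, and we are not aware of an earlier appearance of the estimate. In addition, we never solve the Lichnerowicz equation by itself. The only results quoted are Schauder's fixed point theorem and standard linear theory.

Section 2 fixes the setting and lists the linear facts. Section 3 contains the theorem and its proof.

\section{Preliminaries}
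Throughout, $M$ is a closed connected manifold of dimension $n\geq3$, and $p>n$. The data are
\begin{equation}\label{data}
g\in W^{2,p},\qquad \tau\in W^{1,p},\qquad \sigma\in W^{1,p},
\end{equation}
with $\sigma$ symmetric, trace-free and divergence-free. Put
$$a=\frac{4(n-1)}{n-2},\qquad \kappa=\sqrt{\frac{n-1}{n}},\qquad b=\kappa\tau,\qquad P=a\Delta+R,$$
and let $\mathcal Y_g$ be the Yamabe constant, that is, the infimum of $\int(a|\nabla v|^2+Rv^2)$ over $\|v\|_{L^N}=1$. All integrals are over $M$ with respect to $dv_g$. Our hypotheses are
\begin{equation}\label{hyp}
\begin{aligned}
&\bullet\ \ \tau>0,\\
&\bullet\ \ g\text{ has no nonzero conformal Killing field},\\
&\bullet\ \ \sigma\not\equiv0\text{ if }\mathcal Y_g\geq0.
\end{aligned}
\end{equation}
We write $W^{2,p}_+$ for the set of positive functions in $W^{2,p}$, and $C$ for constants depending only on the data. The embeddings $W^{2,p}\subset C^1$ and $W^{1,p}\subset C^0$ are compact, and $W^{1,p}$ is an algebra. Since $\sigma$ is transverse-traceless, $\int\langle\sigma,LW\rangle=0$ for every $W\in W^{2,p}$, so
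\begin{equation}\label{orth}
\int|\sigma+LW|^2\geq\int|\sigma|^2 .
\end{equation}

We take three standard facts from linear elliptic theory. For (L1) and (L2) with Sobolev metrics see \cite{HNT}, in particular its Appendix A; (L1) is also recalled in \cite{DGH,Maxwell}. Fact (L3) is the weak Harnack inequality \cite[Theorem 8.18]{GT}, applied on a finite cover of $M$ by balls.
\begin{itemize}
\item[(L1)] In the absence of conformal Killing fields, $L^*L:W^{2,p}\to L^p$ is an isomorphism.
\item[(L2)] The lowest eigenvalue $\lambda$ of $P$ has a positive eigenfunction $\theta\in W^{2,p}$, and $\int(a|\nabla v|^2+Rv^2)\geq\lambda\int v^2$ for all $v\in W^{1,2}$. For constants $K>-\lambda$, the operator $P+K:W^{2,p}\to L^p$ is an isomorphism.
\item[(L3)] Given a uniformly elliptic operator on $M$ in divergence form with bounded coefficients, there is $c>0$ such that its nonnegative supersolutions $u\in W^{2,p}$ satisfy $\min u\geq c\int u$.
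\end{itemize}
We normalize $\min\theta=1$. Note that $\mathcal Y_g<0$ implies $\lambda<0$. The maximum principle will be used in the following two forms.

\begin{Lemma}\label{MP}
Let $\psi\in W^{2,p}$.
\begin{itemize}
\item[(a)] If $\Gamma$ is a constant and $P\psi<\lambda\psi$ a.e.\ on $\{\psi>\Gamma\theta\}$, then $\psi\leq\Gamma\theta$.
\item[(b)] If $K>-\lambda$ and $(P+K)\psi=f\geq0$, then $\min\psi\geq c_K\int f$, where $c_K>0$ depends only on $g$ and $K$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) Let $v=\max\{\psi-\Gamma\theta,0\}$. By (L2),
$$0\leq\int\bigl(a|\nabla v|^2+(R-\lambda)v^2\bigr)=\int v\,(P-\lambda)\psi,$$
and the last integral is negative unless $v\equiv0$.

(b) Testing the equation with $\min\{\psi,0\}$ shows that $\psi\geq0$. The function $u=\psi/\theta$ satisfies $-a\operatorname{div}(\theta^2\nabla u)+(K+\lambda)\theta^2u=\theta f$. Hence $\min\psi\geq\min u\geq c\int u$ by (L3), and integrating the equation gives $(K+\lambda)\int\theta^2u=\int\theta f\geq\int f$.
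\end{proof}

\section{A Short Proof of the Limit Equation Criterion}
We use Schauder's theorem in the following form \cite[Corollary 11.2]{GT}.

\begin{Theorem}[Schauder]\label{Schauder}
A continuous map from a nonempty closed convex subset of a Banach space into itself has a fixed point if its image is precompact.
\end{Theorem}

The result to be proved is \cite[Theorem 1.1]{DGH}, or equivalently \cite[Theorem 3.3]{Nguyen}.

\begin{Theorem}\label{main}
For data \eqref{data} satisfying \eqref{hyp}, one or both of the following hold.
\begin{itemize}
\item[(i)] The solutions $(\varphi,W)$ of \eqref{CE} form a nonempty compact subset of $W^{2,p}_+\times W^{2,p}$.
\item[(ii)] There are $\alpha_0\in(0,1]$ and a nonzero $V\in W^{2,p}$ such that
\begin{equation}\label{limit}
-\frac12L^*LV=\alpha_0\sqrt{\frac{n-1}{n}}\,|LV|\frac{d\tau}{\tau}.
\end{equation}
\end{itemize}
\end{Theorem}

The proof in \cite{Nguyen} first quotes the solvability of the Lichnerowicz equation in each Yamabe class, the uniqueness of its solution and the continuity of the solution map. Schaefer's theorem then yields a solution of \eqref{CE} or a sequence which blows up. To identify the limit of that sequence, the expected profile is smoothed and shifted into an upper and a lower barrier. The lower barrier is available only on the region where it is positive.

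Proposition \ref{L2} below replaces the whole barrier analysis, and Proposition \ref{trunc} replaces the quoted nonlinear theory. We keep the rescaling idea of \cite{DGH} and the deformed system of \cite{Nguyen}, namely
\begin{equation}\label{CEt}
P\varphi=F_W(\varphi),\qquad -\frac12L^*LW=t\kappa^2\varphi^Nd\tau,
\end{equation}
where
$$F_W(s)=|\sigma+LW|^2s^{-N-1}-b^2s^{N-1}.$$
For $t=1$ this is \eqref{CE}. Let $\mathscr S\subset W^{2,p}_+\times W^{2,p}\times[0,1]$ be the set of solutions $(\varphi,W,t)$ of \eqref{CEt}, and let $\mathscr S_\rho$ be the subset on which $\|LW\|_\infty\leq\rho$.

We begin with the main estimate. Testing an equation against the difference between its solution and the formal limit is a classical device for singular perturbations (see \cite{Lions}).

\begin{Proposition}\label{L2}
Suppose that $(\varphi,W)\in W^{2,p}_+\times W^{2,p}$ satisfies $P\varphi=F_W(\varphi)$, and that $\varphi\leq\gamma$ for a constant $\gamma\geq1$. Then $z=|\sigma+LW|/b$ satisfies
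$$\int b^2(z-\varphi^N)^2\leq C\gamma^{1+\frac N2}\bigl(\|W\|_{W^{2,p}}+\gamma^N\bigr).$$
\end{Proposition}

\begin{proof}
The equation gives $-a\Delta\varphi\leq|R|\gamma+b^2\gamma^{N-1}$. Multiplying by $\gamma-\varphi\in[0,\gamma]$ and integrating, we get
\begin{equation}\label{grad}
a\int|\nabla\varphi|^2\leq\gamma^2\int|R|+\gamma^N\int b^2\leq C\gamma^N .
\end{equation}
Next, write the equation as $P\varphi=b^2(z^2-\varphi^{2N})\varphi^{-N-1}$. Since $z\geq0$,
$$(z-\varphi^N)P\varphi=b^2(z-\varphi^N)^2\,\frac{z+\varphi^N}{\varphi^{N+1}}\geq\frac1\gamma\,b^2(z-\varphi^N)^2 .$$
The inequality $|\nabla|T||\leq|\nabla T|$ for tensors, together with $1/b\in W^{1,p}$, shows that $z\in W^{1,p}$ and $\|\nabla z\|_{L^2}+\|z\|_\infty\leq C(1+\|W\|_{W^{2,p}})$. So we may integrate by parts. Discarding the term $-aN\int\varphi^{N-1}|\nabla\varphi|^2\leq0$, we obtain
$$\frac1\gamma\int b^2(z-\varphi^N)^2\leq a\|\nabla z\|_{L^2}\|\nabla\varphi\|_{L^2}+\gamma\|R\|_{L^1}\bigl(\|z\|_\infty+\gamma^N\bigr).$$
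The result follows from \eqref{grad} and $\gamma\leq\gamma^{N/2}$.
\end{proof}

The next proposition supplies solutions of \eqref{CEt}. Its proof combines three known devices. The first is the shifted linear map of the sub- and supersolution method, applied to the coupled system in \cite{HNT}. The second is Maxwell's lower bound \cite{Maxwell} by means of \eqref{orth}. The third is the radial cut-off from the usual proof of Schaefer's theorem \cite[Theorem 11.3]{GT}.

\begin{Proposition}\label{trunc}
For every $\rho\geq1$, the set $\mathscr S_\rho$ is compact and contains an element with $t=1$ or $\|LW\|_\infty=\rho$. Moreover $\varphi^N\leq C\rho$ on $\mathscr S_\rho$, with $C$ independent of $\rho$.
\end{Proposition}

\begin{proof}
Fix $A\geq1$ so large that $(1+\|\sigma\|_\infty)^2A^{-2N}+|\lambda|A^{2-N}<\min b^2$, and put $\Gamma=A\rho^{1/N}$. Dividing by $s^{N-1}$, we see that
\begin{equation}\label{upper}
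F_W(s)<\lambda s\qquad\text{whenever }s\geq\Gamma\text{ and }\|LW\|_\infty\leq\rho .
\end{equation}
Let $\gamma=\Gamma\max\theta$. Choose $K>-\lambda$ so large that $h(s)=Ks-b^2s^{N-1}$ is increasing on $[0,\gamma]$ at each point of $M$; in particular $h\geq0$ there. Call $(\varphi,W)\in C^0\times W^{2,p}$ \emph{admissible} if $0<\varphi\leq\Gamma\theta$ and $\|LW\|_\infty\leq\rho$. For such a pair, define $\psi=\Psi(\varphi,W)$ by the linear equation
\begin{equation}\label{Psi}
(P+K)\psi=K\varphi+F_W(\varphi)=h(\varphi)+|\sigma+LW|^2\varphi^{-N-1}.
\end{equation}
By (L2), $\Psi$ is continuous with values in $W^{2,p}$, and it is bounded as long as $\varphi$ is bounded away from $0$.

\medskip
\noindent\emph{Step 1: a lower bound.} There is $\delta\in(0,\Gamma)$ such that, for all admissible pairs and all $\epsilon\in(0,\delta]$,
\begin{equation}\label{lower}
\varphi\geq\epsilon\theta\quad\Longrightarrow\quad\Psi(\varphi,W)>\epsilon\theta .
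\end{equation}
Indeed, if $\sigma\not\equiv0$, then Lemma \ref{MP}(b) and \eqref{orth} give $\psi\geq c_K\gamma^{-N-1}\int|\sigma|^2>0$, and any small $\delta$ will do. If $\sigma\equiv0$, then $\lambda<0$ by \eqref{hyp}, and we take $\delta$ so small that $b^2(\delta\theta)^{N-2}<-\lambda$. Then
$$(P+K)(\psi-\epsilon\theta)\geq h(\epsilon\theta)-(K+\lambda)\epsilon\theta=\bigl(-\lambda-b^2(\epsilon\theta)^{N-2}\bigr)\epsilon\theta>0,$$
and Lemma \ref{MP}(b) applies again.

\medskip
\noindent\emph{Step 2: existence.} Let $\mathscr C=\{\varphi\in C^0:\delta\theta\leq\varphi\leq\Gamma\theta\}$. For $\varphi\in\mathscr C$, use (L1) to solve $-\frac12L^*LX=\kappa^2\varphi^Nd\tau$, and set
$$t=\frac{\rho}{\max\{\rho,\|LX\|_\infty\}},\qquad W=tX,\qquad S(\varphi)=\min\{\Psi(\varphi,W),\Gamma\theta\}.$$
The pair $(\varphi,W)$ is admissible, and $t=1$ or $\|LW\|_\infty=\rho$. The map $S$ is continuous, and it sends $\mathscr C$ into $\mathscr C$ by \eqref{lower}. Its image is precompact in $C^0$ because the functions $\Psi(\varphi,W)$ are bounded in $W^{2,p}$. Theorem \ref{Schauder} provides a fixed point $\varphi=\min\{\psi,\Gamma\theta\}$, where $\psi=\Psi(\varphi,W)$. On $\{\psi>\Gamma\theta\}$ we have $\Gamma\leq\varphi<\psi$, so \eqref{Psi} and \eqref{upper} give
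$$(P-\lambda)\psi=(K+\lambda)(\varphi-\psi)+F_W(\varphi)-\lambda\varphi<0$$
there. By Lemma \ref{MP}(a), $\psi\leq\Gamma\theta$. Thus $\varphi=\psi$, and $(\varphi,W,t)\in\mathscr S_\rho$.

\medskip
\noindent\emph{Step 3: bounds and compactness.} Let $(\varphi,W,t)$ be any element of $\mathscr S_\rho$. By \eqref{upper} and Lemma \ref{MP}(a), $\varphi\leq\Gamma\theta$, whence $\varphi^N\leq(A\max\theta)^N\rho$. So $(\varphi,W)$ is admissible and $\varphi=\Psi(\varphi,W)$. If $\epsilon=\min(\varphi/\theta)$ were at most $\delta$, then \eqref{lower} would give $\varphi>\epsilon\theta$ everywhere, which is absurd. Hence $\varphi\in\mathscr C$, and $\varphi=\Psi(\varphi,W)$ is bounded in $W^{2,p}$ uniformly on $\mathscr S_\rho$.

Every sequence in $\mathscr S_\rho$ therefore has a subsequence along which $t_i$ converges and $\varphi_i$ converges uniformly to an element of $\mathscr C$. Then $W_i$ converges in $W^{2,p}$ by (L1), and so does $\varphi_i=\Psi(\varphi_i,W_i)$. The limit belongs to $\mathscr S_\rho$.
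\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $\|LW\|_\infty$ is bounded on $\mathscr S$, and take $\rho\geq1$ strictly larger than its supremum. By Proposition \ref{trunc}, $\mathscr S=\mathscr S_\rho$ is compact and contains an element with $t=1$. Its closed subset $\{t=1\}$ is the solution set of \eqref{CE}, so (i) holds.

Otherwise there are $(\varphi_i,W_i,t_i)\in\mathscr S$ with $1\leq\rho_i:=\|LW_i\|_\infty\to\infty$. Proposition \ref{trunc} gives $\varphi_i^N\leq C\rho_i$, and then (L1) gives $\|W_i\|_{W^{2,p}}\leq C\rho_i$. Along a subsequence, $t_i\to\alpha_0\in[0,1]$, and $V_i=W_i/\rho_i$ converges to some $V$ weakly in $W^{2,p}$ and strongly in $C^1$. In particular $\|LV\|_\infty=1$, so $V\neq0$.

Apply Proposition \ref{L2} with $\gamma^N=C\rho_i$ and divide by $\rho_i^2$. Since $\frac1N-\frac12=-\frac1n$, we find
$$\int\left(\Bigl|\frac{\sigma}{\rho_i}+LV_i\Bigr|-\kappa\tau\,\frac{\varphi_i^N}{\rho_i}\right)^2\leq C\rho_i^{-1/n}.$$
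Hence $\varphi_i^N/\rho_i\to|LV|/(\kappa\tau)$ in $L^2$. In the equation
$$-\frac12L^*LV_i=t_i\kappa^2\,\frac{\varphi_i^N}{\rho_i}\,d\tau,$$
the left side converges weakly in $L^p$ and the right side converges in $L^1$. The limit is \eqref{limit}. Finally $\alpha_0\neq0$, since otherwise (L1) would force $V=0$. Thus (ii) holds.
\end{proof}

\end{document}
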